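\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\title{\bfseries Interpolation sets for dynamical systems\\ via a self-copying sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Koutsogiannis, Le, Moreira, Pavlov and Richter determined the sets $S\subset\N$ on which every bounded function can be read off a dense orbit of:
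\begin{itemize}
\item a (totally) minimal system;
\item a strictly ergodic system;
\item a (weak) mixing system;
\item a system of zero entropy.
\end{itemize}
We give short, self-contained proofs of all four characterizations. The two long constructions behind the first two are replaced by one recursion, which fills the gaps of $S$ with initial segments of the sequence being defined. Our proofs of the converse implications also answer two questions of those authors: no syndetic set is a weak interpolation set of order $2$ for totally transitive systems, or for uniquely ergodic systems.
\end{abstract}

\tableofcontents

\section{Introduction}

The dynamical study of interpolation sets begins with Glasner \cite{G} and Glasner and Weiss \cite{GW}. The latter showed that the interpolation sets for the algebra generated by the minimal sequences are the sets that are not piecewise syndetic, and that every $\{0,1\}$-valued function on such a set extends to a minimal sequence. Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} carried this over to other groups. For sets of zero Banach density and finite alphabets, Pavlov \cite{P08,P25} obtained extensions lying in minimal subshifts of zero entropy.

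Koutsogiannis, Le, Moreira, Pavlov and Richter \cite{KLMPR} treated arbitrary bounded functions and gave complete characterizations for four families of systems. Our purpose is to simplify the proofs of these characterizations, above all the one for totally minimal systems. We use nothing beyond the textbook facts listed in Section~\ref{sec:background}.

Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A \emph{system} $(X,T)$ is a continuous self-map $T$ of a nonempty compact metric space $X$. A point is \emph{transitive} if its forward orbit is dense.

\begin{Definition}[\cite{KLMPR}]
Let $S\subset\N$. A system $(X,T)$ \emph{realizes} $f\colon S\to\C$ if there are a transitive point $x$ and $F\in C(X)$ with $F(T^sx)=f(s)$ for all $s\in S$. We call $S$ an \emph{interpolation set} for a class of systems if each bounded $f\colon S\to\C$ is realized by a member of the class. We call it a \emph{weak interpolation set of order $k$} if this holds for each $f\colon S\to\{0,\dots,k-1\}$, and \emph{of all orders} if it has this property for every $k$.
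\end{Definition}

\subsection{Minimal and totally minimal systems}

The main result that we reprove is the following.

\begin{Theorem}[{\cite[Theorem 1.5]{KLMPR}}]\label{thm:min}
For $S\subset\N$, these conditions are equivalent:
\begin{enumerate}
\item $S$ is a weak interpolation set of order $2$ for minimal systems;
\item $S$ is a weak interpolation set of all orders for minimal systems;
\item $S$ is an interpolation set for minimal systems;
\item $S$ is an interpolation set for totally minimal systems;
\item $S$ is not piecewise syndetic.
\end{enumerate}
\end{Theorem}

The proof of (5)$\Rightarrow$(4) in \cite{KLMPR} is in the style of Hahn and Katznelson \cite{HK}. It first builds a subshift, using at each scale two compact sets of admissible words, finite nets in both, and occurrences of these nets in all residue classes. A second induction extends $f$, and an approximation argument places the extension in the subshift.

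We instead write down the extension directly, in \eqref{eq:x}, and take its orbit closure. The only parameters are a sequence of sufficiently large integers. Since initial segments recur exactly, the infinite alphabet causes no difficulty and no nets are needed. The inductive bookkeeping is replaced by a look at the leftmost block carrying a given word (Lemma~\ref{lem:copy}), and total minimality comes from two coprime return times. The implication (1)$\Rightarrow$(5), which \cite{KLMPR} extracts from a proof in \cite{GW}, is proved here by the pigeonhole principle.

Several ingredients have precedents. Huang and Ye \cite{HY} built minimal points by planting copies of initial words in a thickly syndetic set; see \cite{DSY} for a weakly mixing version and \cite{LY} for countable groups. Our blocks, with one spacer at each stage, are modelled on Chacon's transformation \cite{C}. Avoiding words along a syndetic set is also the idea behind the theorem of Huang, Li and Ye \cite{HLY} that nontrivial minimal systems are not syndetically independent.

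\subsection{Uniquely ergodic and strictly ergodic systems}

The next theorem is proved in \cite{KLMPR} by a separate construction, close to that of \cite{P25}. We obtain it from the same sequence \eqref{eq:x}. This adds total minimality to condition (4) at no cost.

\begin{Theorem}[{cf.\ \cite[Theorem 1.9]{KLMPR}}]\label{thm:ue}
For $S\subset\N$, these conditions are equivalent:
\begin{enumerate}
\item $S$ is a weak interpolation set of all orders for uniquely ergodic systems;
\item $S$ is an interpolation set for uniquely ergodic systems;
\item $S$ is an interpolation set for strictly ergodic systems;
\item $S$ is an interpolation set for totally minimal, strictly ergodic systems of zero entropy;
\item $d^*(S)=0$.
\end{enumerate}
\end{Theorem}

The pigeonhole argument also gives a negative answer to \cite[Question 8.8]{KLMPR}, removing the complexity hypothesis from \cite[Proposition 1.10]{KLMPR}.

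\begin{Proposition}\label{prop:ue2}
A piecewise syndetic set is never a weak interpolation set of order $2$ for uniquely ergodic systems.
\end{Proposition}

\subsection{Totally transitive and mixing systems}

In the third characterization, conditions (2)--(6) are those of \cite{KLMPR}. Their equivalence with (1) answers \cite[Question 8.7]{KLMPR} in the negative.

\begin{Theorem}[{cf.\ \cite[Theorem 1.3]{KLMPR}}]\label{thm:mix}
For $S\subset\N$, these conditions are equivalent:
\begin{enumerate}
\item $S$ is a weak interpolation set of order $2$ for totally transitive systems;
\item $S$ is a weak interpolation set of all orders for totally transitive systems;
\item $S$ is an interpolation set for totally transitive systems;
\item $S$ is an interpolation set for weak mixing systems;
\item $S$ is an interpolation set for mixing systems;
\item $S$ is not syndetic.
\end{enumerate}
\end{Theorem}

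\subsection{Systems of bounded entropy}

The last characterization already has a short proof, and we include it for completeness.

\begin{Proposition}[{\cite[Proposition 1.6]{KLMPR}}]\label{prop:ent}
Let $M\ge0$. For each of the classes of systems of finite entropy, of entropy at most $M$, and of zero entropy, the interpolation sets are exactly the sets $S$ with $d^*(S)=0$.
\end{Proposition}

\noindent\textbf{Outline of paper.} After fixing terminology in Section~\ref{sec:background}, we give the construction and the whole proof of Theorem~\ref{thm:min} in Section~\ref{sec:min}. Sections~\ref{sec:ue}--\ref{sec:ent} treat the other three families, and Section~\ref{sec:open} records a remaining problem.

\section{Background}\label{sec:background}

\subsection{Sets of integers}

All intervals are intervals of integers, and length means cardinality. A set $S\subset\N$ is \emph{syndetic} if, for some $g$, it meets every interval of length $g$ in $\N$. It is \emph{piecewise syndetic} if, for some $g$, there are arbitrarily long intervals in $\N$ all of whose subintervals of length $g$ meet $S$. So $S$ fails to be piecewise syndetic exactly when
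\begin{equation}\label{eq:small}
\text{for each $g$, every long enough interval contains $g$ consecutive integers outside $S$.}
\end{equation}
The \emph{upper Banach density} of $S$ is $d^*(S)=\lim_{n}\max_{|I|=n}|S\cap I|/n$, where $I$ ranges over intervals. It is positive for piecewise syndetic sets. Cutting long intervals into pieces of length $m$ shows that, for all $\delta<d^*(S)$ and $m\in\N$,
\begin{equation}\label{eq:dense}
\text{infinitely many intervals of length $m$ contain at least $\delta m$ points of $S$.}
\end{equation}

\subsection{Classes of systems}

A system $(X,T)$ is \emph{transitive} if some point is transitive, and \emph{minimal} if all points are. It is \emph{totally transitive}, or \emph{totally minimal}, if every $(X,T^q)$ with $q\in\N$ has the corresponding property. It is \emph{weak mixing} if, for all nonempty open $U,V$, the set $\{n\in\N:U\cap T^{-n}V\ne\varnothing\}$ contains arbitrarily long intervals, and \emph{mixing} if these sets are cofinite. It is \emph{uniquely ergodic} if it has just one invariant Borel probability measure, and \emph{strictly ergodic} if it is also minimal.

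Let $\rho$ be the metric of $X$. A set is \emph{$(n,\varepsilon)$-separated} if $\max_{0\le i<n}\rho(T^iy,T^iz)>\varepsilon$ for all distinct $y,z$ in it. If $\operatorname{sep}(n,\varepsilon)$ is the largest size of such a set, the \emph{entropy} is $\sup_{\varepsilon>0}\limsup_n\frac1n\log\operatorname{sep}(n,\varepsilon)$.

For compact $K\subset\C$, the \emph{full shift} is $K^{\N_0}$ with the map $(\sigma y)(n)=y(n+1)$ and the metric $\rho(y,z)=\sup_n\min\{2^{-n},|y(n)-z(n)|\}$. If $x\in K^{\N_0}$ extends $f$, then the orbit closure of $x$ realizes $f$, with $F(y)=y(0)$. Letters of words are indexed from $0$.

We use the following standard facts (see \cite{F,W}).
\begin{itemize}
\item Every system has a minimal subset, and distinct minimal subsets are disjoint.
\item A point that returns to each of its neighborhoods with bounded gaps has a minimal orbit closure.
\item If $J_i$ are intervals with $|J_i|\to\infty$, every weak$^*$ limit point of $|J_i|^{-1}\sum_{n\in J_i}\delta_{T^nx}$ is an invariant probability measure. In particular, such measures exist.
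\item Full shifts are mixing, mixing systems are weak mixing, and weak mixing systems are totally transitive.
\end{itemize}

\section{Minimal and totally minimal systems}\label{sec:min}

\subsection{The self-copying sequence}

Let $c_0,c_1,\dots$ be positive integers, to be chosen below, and put
\[
m_0=1,\qquad m_{k+1}=m_k+1+c_km_k,\qquad I_k=[0,m_k).
\]
Cut any interval of length $m_{k+1}$, from left to right, into an interval of length $m_k$, a single point (the \emph{spacer}), and $c_k$ more intervals of length $m_k$. The $c_k+1$ pieces other than the spacer are its \emph{children}. Thus the children of $I_{k+1}$ start at $0$ and at $im_k+1$ for $1\le i\le c_k$.

The intervals $I_k$ and all their descendants are called \emph{blocks}, and a block of length $m_k$ is a \emph{$k$-block}. Since $I_k$ is a child of $I_{k+1}$, any two blocks are nested or disjoint. For $j\ge k$, every $j$-block begins and ends with a $k$-block, so
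\begin{equation}\label{eq:tile}
\text{successive $k$-blocks are separated by at most one point.}
\end{equation}

Let $f\colon S\to\C$ be bounded, extend it by $0$ to $\N_0$, and let $K$ be the closure of its range. Call a block \emph{free} if it is disjoint from $S\cup\{0\}$. No $I_j$ is free, so each free block lies in a unique maximal free block. Define $x\in K^{\N_0}$ by
\begin{equation}\label{eq:x}
x(n)=\begin{cases}
x(n-a)&\text{if $n$ lies in a maximal free block with left endpoint $a$,}\\
f(n)&\text{if $n$ lies in no free block.}
\end{cases}
\end{equation}
This is a valid recursion because $1\le a\le n$, and it gives $x=f$ on $S$. Hence the orbit closure $X$ of $x$ realizes $f$. We say that an interval $B$ \emph{carries} the word $x|_B$, and we write $w_k$ for the word carried by $I_k$.

\begin{Lemma}\label{lem:copy}
Every $(k+1)$-block carries the same word as some non-free $(k+1)$-block. Every free child of a non-free $(k+1)$-block carries $w_k$.
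\end{Lemma}

\begin{proof}
Let $B$ be the leftmost $(k+1)$-block carrying the given word. If $B$ were free, it would lie in a maximal free block $a+I_j$. Then $B-a$ would be a $(k+1)$-block further to the left, carrying the same word by \eqref{eq:x}. So $B$ is not free. For the second claim, such a child is a maximal free block $a+I_k$, so it carries $w_k$ by \eqref{eq:x}.
\end{proof}

\begin{Proposition}\label{prop:min}
Suppose that $S$ is not piecewise syndetic. If each $c_k$ is large enough in terms of $S$ and $m_k$, then $(X,\sigma)$ is totally minimal.
\end{Proposition}

\begin{proof}
By \eqref{eq:small}, for large $c_k$ every interval of length $c_km_k$ contains $3m_k$ consecutive integers outside $S$. Then every $(k+1)$-block has two adjacent free children among its last $c_k$. By Lemma~\ref{lem:copy}, $w_k$ occurs in every $(k+1)$-block, and so, by \eqref{eq:tile}, it occurs in $x$ with bounded gaps. Each neighborhood of $x$ contains, for some $k$, all points that begin with $w_k$. Therefore $X$ is minimal.

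The block $I_{k+1}$ is not free, so its two adjacent free children carry $w_k$. They start at $im_k+1$ and $(i+1)m_k+1$ for some $i$, and these numbers are coprime. Thus $x$ returns to each of its neighborhoods at two coprime times.

Now fix $q\in\N$ and a $\sigma^q$-minimal set $Y\subset X$. The sets $Y,\sigma Y,\dots,\sigma^{q-1}Y$ are $\sigma^q$-minimal, hence pairwise equal or disjoint. Their union is closed and $\sigma$-invariant, hence is $X$. So they are open in $X$, and we may assume $x\in Y$. If $\sigma^nx\in Y$, then $\sigma^nY$ meets $Y$ and therefore equals $Y$. This holds for two coprime values $n,n'$. Writing $an=bn'+1$ with $a,b\in\N_0$, we get $Y=\sigma^{an}Y=\sigma(\sigma^{bn'}Y)=\sigma Y$. Hence $Y=X$.
\end{proof}

\subsection{Piecewise syndetic sets}

Given $f\colon S\to\{0,1\}$, say that a word $u\in\{0,1\}^L$ \emph{fits at $n$} if $f(s)=u(s-n)$ for all $s\in S\cap[n,n+L)$.

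\begin{Lemma}\label{lem:round}
Suppose $(X,T)$ realizes $f\colon S\to\{0,1\}$ by means of $x$ and $F$. For all $z\in X$ and $L\in\N$ there are an open set $U\ni z$ and a word $u\in\{0,1\}^L$ that fits at every $n$ with $T^nx\in U$.
\end{Lemma}

\begin{proof}
For $0\le i<L$, let $u(i)$ be an element of $\{0,1\}$ nearest to $F(T^iz)$. The other element is at distance at least $1/2$ from $F(T^iz)$. So we can take $U=\{y:|F(T^iy)-F(T^iz)|<1/2\text{ for }0\le i<L\}$.
\end{proof}

\begin{Lemma}\label{lem:ps}
If $S$ is piecewise syndetic, then some $f\colon S\to\{0,1\}$ is not realized by any system with a unique minimal subset.
\end{Lemma}

\begin{proof}
Let $g$ be as in the definition of piecewise syndeticity. Choose $r$ with $2^r>gr+1$ and put $\ell=gr$. Pick disjoint intervals $J_1,J_2,\dots$ with $|J_i|=i\ell$, all of whose subintervals of length $g$ meet $S$. Let $u_1,u_2,\dots$ list the words of $\{0,1\}^{2\ell}$, each infinitely often.

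Cut $J_i$ into cells of length $\ell$. Each cell $C$ contains at least $r$ points of $S$, while $u_i$ has at most $\ell+1<2^r$ subwords of length $\ell$. So we can define $f$ on $S\cap C$ to disagree somewhere with each of these subwords, placed on $C$. Put $f=0$ on the rest of $S$. Every subinterval of $J_i$ of length $2\ell$ contains a cell, so
\begin{equation}\label{eq:avoid}
u_i\text{ does not fit at $n$ if }[n,n+2\ell)\subset J_i.
\end{equation}

Suppose that a system with a unique minimal subset realizes $f$. Apply Lemma~\ref{lem:round} with $L=2\ell$ and $z$ in that subset. Every orbit closure contains $z$, so the sets $T^{-n}U$ cover $X$, and finitely many of them suffice. Hence $x$ visits $U$ with bounded gaps, and $u$ fits at each visit. This contradicts \eqref{eq:avoid} for large $i$ with $u_i=u$.
\end{proof}

We can now assemble the main theorem.

\begin{again}{Theorem \ref{thm:min}}
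For minimal systems, (1) weak interpolation of order $2$, (2) weak interpolation of all orders and (3) interpolation are each equivalent to (4) interpolation for totally minimal systems, and to (5) not being piecewise syndetic.
\end{again}

\begin{proof}
The definitions give (4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1). Lemma~\ref{lem:ps} gives (1)$\Rightarrow$(5), and Proposition~\ref{prop:min} gives (5)$\Rightarrow$(4).
\end{proof}

\section{Uniquely ergodic and strictly ergodic systems}\label{sec:ue}

When $d^*(S)=0$, copies of $w_k$ cover almost all of the sequence \eqref{eq:x}. Unique ergodicity and zero entropy then follow much as they do for regular Toeplitz sequences \cite{JK}.

\begin{Proposition}\label{prop:ue}
Suppose $d^*(S)=0$, and let $X$ be the orbit closure of the sequence \eqref{eq:x}. If each $c_k$ is large enough in terms of $S$, $k$ and $m_k$, then $(X,\sigma)$ is uniquely ergodic and has zero entropy.
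\end{Proposition}

\begin{proof}
Since $m_{k+1}\le3c_km_k$ and $d^*(S)=0$, for large $c_k$ every $(k+1)$-block contains at most $c_k/(k+1)$ points of $S\cup\{0\}$. By Lemma~\ref{lem:copy}, all but at most $c_k/(k+1)$ children of any $(k+1)$-block then carry $w_k$.

In an interval of length $N$, mark those children of its complete $(k+1)$-blocks that carry $w_k$. The unmarked points come from the other children, from the spacers in and between the blocks, and from the incomplete blocks at the two ends. By \eqref{eq:tile} they number at most
\[
\frac{N}{k+1}+\Big(\frac{2N}{m_{k+1}}+1\Big)+2m_{k+1}.
\]
As $m_j\ge2j$ for all $j$, it follows that for each $k\ge1$ and all large $N$,
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{every word of length $N$ in $x$ is a concatenation of}\\
\text{at most $N/k$ copies of $w_k$ and at most $2N/k$ single letters.}
\end{gathered}
\end{equation}

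\emph{Unique ergodicity.} Let $G\in C(X)$ depend only on the coordinates $0,\dots,r$, with $|G|\le1$, and put $A_k=m_k^{-1}\sum_{n\in I_k}G(\sigma^nx)$. The sum of $G(\sigma^nx)-A_k$ over an interval carrying $w_k$ has modulus at most $2r$, because only its last $r$ terms can differ from those for $I_k$. A single letter contributes at most $2$. So for large $N$, \eqref{eq:cover} gives
\[
\Big|\frac1N\sum_{n=0}^{N-1}G(\sigma^ny)-A_k\Big|\le\frac{2r+4}{k}
\]
for all $y$ in the orbit of $x$, and by continuity for all $y\in X$. Integrating, we find $\int G\,d\mu=\lim_kA_k$ for every invariant probability measure $\mu$. Such functions $G$ span a dense subspace of $C(X)$, so $\mu$ is unique.

\emph{Entropy.} Let $\varepsilon=2^{-r}$, and partition $K$ into $q$ sets of diameter at most $\varepsilon$. Encode a concatenation as in \eqref{eq:cover} by writing one special symbol for each copy of $w_k$ and, for each single letter, the set containing it. There are at most $(q+1)^{3N/k+1}$ codes, and words with the same code differ by at most $\varepsilon$ in each position. So an $(N-r,\varepsilon)$-separated subset of the orbit of $x$ has at most $(q+1)^{3N/k+1}$ points. The same bound holds in $X$, since the orbit is dense and separation is an open condition. Hence $\limsup_n\frac1n\log\operatorname{sep}(n,\varepsilon)\le\frac3k\log(q+1)$ for every $k$, and the entropy is zero.
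\end{proof}

\begin{again}{Theorem \ref{thm:ue}}
For uniquely ergodic systems, (1) weak interpolation of all orders and (2) interpolation are each equivalent to interpolation for (3) strictly ergodic systems or (4) totally minimal, strictly ergodic systems of zero entropy, and to (5) $d^*(S)=0$.
\end{again}

\begin{proof}
The definitions give (4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1). For (5)$\Rightarrow$(4), choose each $c_k$ in turn large enough for both Proposition~\ref{prop:min} and Proposition~\ref{prop:ue}.

For (1)$\Rightarrow$(5) we follow \cite{KLMPR}. Suppose $d^*(S)>\delta>1/k$. By \eqref{eq:dense} there are disjoint intervals $J_i$ with $|J_i|=i$ and $|S\cap J_i|\ge\delta i$. Let $f=i\bmod k$ on $S\cap J_i$ and $f=0$ elsewhere. Suppose a system with a unique invariant probability measure $\mu$ realizes $f$ by means of $x$ and $F$. The measures $|J_i|^{-1}\sum_{n\in J_i}\delta_{T^nx}$ converge to $\mu$. For each $c\in\{0,\dots,k-1\}$, infinitely many of them give mass at least $\delta$ to the closed set $F^{-1}(c)$, so $\mu$ does too. These $k$ sets are disjoint and $k\delta>1$, a contradiction.
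\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ue2}]
Distinct minimal subsets support distinct invariant measures. So a uniquely ergodic system has a unique minimal subset, and Lemma~\ref{lem:ps} applies.
\end{proof}

\begin{Remark}
The constructions in \cite{KLMPR,P25} give one subshift that serves for all functions from $S$ to a fixed compact set $K\ni0$. This is not part of the theorems above, but it is easily recovered. Let $(\varphi_j)$ list a countable dense subset of $K^S$, each element infinitely often. Apply \eqref{eq:x} to
\[
S'=\bigcup_{j\ge1}\big(j^2+(S\cap[1,j])\big),\qquad f(j^2+s)=\varphi_j(s)\quad(s\in S\cap[1,j]).
\]
All but finitely many intervals of a given length meet at most one of these pieces, so $S'$ inherits \eqref{eq:small}, or zero Banach density, from $S$. By compactness, every $\varphi\in K^S$ is the restriction of a limit point of $(\sigma^{j^2}x)_j$, and this point is transitive because $X$ is minimal.
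\end{Remark}

\section{Totally transitive and mixing systems}\label{sec:mix}

\begin{Lemma}\label{lem:synd}
If $S$ is syndetic, then some $f\colon S\to\{0,1\}$ is not realized by any totally transitive system.
\end{Lemma}

\begin{proof}
Suppose $S$ meets every interval of length $g$ in $\N$, and put $Q=g2^g$. Let $u_0,u_1,\dots$ run through $\{0,1\}^g$ with period $2^g$. For $s=gj+i\in S$ with $0\le i<g$, set $f(s)=1-u_j(i)$. Then $u_j$ does not fit at $gj$ for any $j\ge1$. So each word of length $g$ fails to fit at all positive integers in some residue class modulo $Q$.

Suppose a totally transitive system $(X,T)$ realizes $f$ with transitive point $x$. Let $Y_b$ be the closure of $\{T^{b+Qn}x:n\in\N_0\}$. Since $X=Y_0\cup\dots\cup Y_{Q-1}$, some $Y_b$ contains a transitive point of $T^Q$. Being closed and $T^Q$-invariant, this $Y_b$ equals $X$. The point $z=T^Qx$ therefore lies in $T^jX\subset Y_{b+j}$ for $j=1,\dots,Q$. So $x$ visits each neighborhood of $z$ at positive times in every residue class modulo $Q$. This contradicts Lemma~\ref{lem:round} with $L=g$.
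\end{proof}

\begin{again}{Theorem \ref{thm:mix}}
For totally transitive systems, (1) weak interpolation of order $2$, (2) weak interpolation of all orders and (3) interpolation are each equivalent to interpolation for (4) weak mixing or (5) mixing systems, and to (6) not being syndetic.
\end{again}

\begin{proof}
The chain (5)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1) is immediate, and Lemma~\ref{lem:synd} gives (1)$\Rightarrow$(6). For (6)$\Rightarrow$(5) we argue as in \cite{KLMPR}. Let $K$ be a compact set containing $0$ and the range of $f$. Write all finite words over a countable dense subset of $K$ on disjoint intervals that miss $S$. Write $f$ on $S$ and $0$ elsewhere. The result extends $f$ and is a transitive point of the mixing system $K^{\N_0}$.
\end{proof}

\section{Systems of bounded entropy}\label{sec:ent}

\begin{proof}[Proof of Proposition~\ref{prop:ent}]
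By Theorem~\ref{thm:ue}, a set of zero Banach density is an interpolation set for all three classes. For the converse we again follow \cite{KLMPR}. Let $d^*(S)>\delta>0$. By \eqref{eq:dense}, for each $m$ some set $P_m\subset[0,m)$ with $|P_m|\ge\delta m$ has infinitely many translates inside $S$. There are countably many pairs $(m,\varphi)$ with $\varphi\colon P_m\to\mathbb{Q}\cap[0,1]$. Assign to them pairwise disjoint translates $t_{m,\varphi}+P_m\subset S$ with $t_{m,\varphi}\ge0$. Put $f(t_{m,\varphi}+i)=\varphi(i)$ for $i\in P_m$, and $f=0$ elsewhere.

Suppose $(X,T)$ realizes $f$ by means of $x$ and $F$. Given $q\in\N$, choose $\varepsilon>0$ such that $\rho(y,z)\le\varepsilon$ implies $|F(y)-F(z)|<1/q$. As $\varphi$ ranges over the functions $P_m\to\{1/q,2/q,\dots,1\}$, the points $T^{t_{m,\varphi}}x$ form an $(m,\varepsilon)$-separated set of size at least $q^{\delta m}$. So the entropy is at least $\delta\log q$ for every $q$, and is infinite.
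\end{proof}

\section{Open questions}\label{sec:open}

Theorems~\ref{thm:min} and~\ref{thm:mix} describe the weak interpolation sets of order $2$ for minimal and for totally transitive systems. For uniquely ergodic systems we have only necessary conditions. Such a set is not piecewise syndetic, by Proposition~\ref{prop:ue2}, and has upper Banach density at most $1/2$, by the proof of Theorem~\ref{thm:ue}. Its density can be positive, as noted in \cite{KLMPR}.

\begin{Problem}
Describe combinatorially the weak interpolation sets of order $2$ for uniquely ergodic systems.
\end{Problem}

\end{document}
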